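\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\CP}{\mathcal P}
\newcommand{\CL}{\mathcal L}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Vp}{\mathcal V^{\rm poiss}}
\newcommand{\bVp}{\overline{\mathcal V}{}^{\rm poiss}}
\newcommand{\bOm}{\overline{\Omega}}
\newcommand{\Vir}{\mathcal V{\rm ir}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of Malikov's Quantization Theorem\\ for Veronese Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
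We give a short algebraic proof of Malikov's theorem on the existence and
uniqueness of a vertex algebroid over a Veronese ring. The algebroid is a
push-out of $gl_2$ divided by the radical of its pairing. The printed statement
needs two corrections: 1-forms must be taken modulo torsion, and the Virasoro
central charge is~4. We prove that both are forced.
\end{abstract}

\section{Introduction}

Functions, vector fields and 1-forms on ${\rm Spec}(A)$ together form a Courant
algebroid, $\Vp(A)=A\oplus\Der(A)\oplus\Omega(A)$. Its quantizations are vertex
algebroids \cite{GMS,Bre}, and for smooth $A$ they are classified in \cite{GMS}.
For singular $A$ that classification does not apply. Moreover, $\Vp(A)$ is then
only the degree 0 part of a graded Courant algebroid $\Vp(A)^\bullet$, which
Malikov \cite{M} defined using the work of Hinich \cite{Hin}.

Let $A_N$, $N\geq2$, be the homogeneous coordinate ring of the rational normal
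curve of degree~$N$. The main result of \cite{M}, Theorem~5.1.1, says that
$\Vp(A_N)^\bullet$ has exactly one quantization, that the action of $gl_2$ lifts
to it at levels $(-N-2,N)$, and that the Virasoro element lifts too. The proof
there, the only one we know of, restricts a quantization to the punctured cone
and pulls it back to $\BC^2\setminus0$. It then uses the gerbe of \cite{GMS} to
list all sheaves of vertex algebroids on $\BC^2\setminus0$, finds those to which
$gl_2$ lifts by examining poles, and selects one of them by a free field
computation.

The proof given here stays over the ring $A_N$ and rests on two observations.
First, in any quantization the centralizer of a lift of the Euler field is a
copy of $gl_2$, so the quantization is a quotient of the push-out of $gl_2$ to
$A_N$ at some level. Second, the kernel can only be the radical of the pairing.
A radical is always an ideal, so the only question is whether it contains lifts
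of the linear relations among the vector fields of $gl_2$. Four pairings,
computed in \eqref{table}, answer this and give existence, uniqueness and the
levels at once. No gluing, descent or classification theorem is used. The
Virasoro element comes from the Sugawara construction.

The statement printed in \cite{M} cannot be proved verbatim, for two reasons.
\begin{itemize}\itemsep=0pt
\item In \cite[Section~5.2.3]{M} the module $\Omega(A_N)$ is treated as a
submodule of the 1-forms on the punctured cone. But it has torsion when
$N\geq3$, and only then \cite[Proposition~8]{GR}. The algebroid constructed in
\cite[Corollary~5.2.4]{M} contains the 1-forms modulo torsion, and we prove the
theorem in this form, in all homological degrees. If the torsion is kept, there
is no quantization for $N\geq3$ (Proposition~4.3.1). No other quotient of
$\Omega(A_N)$ can be used either (Proposition~4.3.2).
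\item The Virasoro central charge is printed as 2. Its value is
$4=2\dim A_N$; see Section~4.3.3.
\end{itemize}

Sections~2 and~3 fix notation and prove two general lemmas. The theorem is
stated in Section~4.1 and proved in Section~4.2. The rest is not needed for the
proof: Section~4.3 justifies the corrections, and Section~4.4 recovers, in a few
lines, the non-existence theorem of \cite{M} for higher dimensional Veronese
embeddings.

The idea that the linear relations among the fields of $gl_2$ fix the level is
Malikov's. He also remarks that the push-out would be the answer if there were
no such relations \cite[Section~5.2.3]{M}. The push-out itself is from
\cite{GMS}. The radical of the pairing appears, for other purposes, in the work
of Jitjankarn and Yamskulna \cite{JY}. A Sugawara description of the conformal
vector is well known for chiral differential operators on a group; see, for
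example, \cite{Ar}. From \cite{M} we use definitions only.

\section{Vertex algebroids and their radicals}

\paragraph{2.1. Conventions.}
Throughout, $A$ is a finitely generated commutative $\BC$-algebra without zero
divisors. A vertex algebroid over $A$ is a space $\CV=A\oplus\CV_1$ with the
structure carried by the components of conformal weight 0 and 1 of a graded
vertex algebra \cite{GMS,Bre}. For $a,b\in A$ and $u,v,w\in\CV_1$ we write
\[
av=a_{(-1)}v,\quad [u,v]=u_{(0)}v,\quad \langle u,v\rangle=u_{(1)}v,\quad
v(a)=v_{(0)}a,\quad da=T(a).
\]
The axioms are as follows. The bracket is a Leibniz bracket, the pairing is
symmetric, $1v=v$, and $d(ab)=a\,db+b\,da$. The anchor $\pi:\CV_1\to\Der(A)$,
$\pi(v)a=v(a)$, respects brackets and multiplication by $A$, and $\pi d=0$.
Finally,
\begin{gather}
a(bv)=(ab)v+v(a)\,db+v(b)\,da,\label{assoc}\\
\langle au,v\rangle=a\langle u,v\rangle-u(v(a)),\label{pair}\\
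[u,av]=u(a)v+a[u,v],\quad [u,da]=d(u(a)),\quad
u(\langle v,w\rangle)=\langle[u,v],w\rangle+\langle v,[u,w]\rangle,\label{der}\\
[u,v]+[v,u]=d\langle u,v\rangle,\qquad\langle u,da\rangle=u(a).\label{skew}
\end{gather}
A Courant algebroid is defined in the same way, with only the first term kept on
the right of \eqref{assoc} and of \eqref{pair}. In the graded versions $\CV_1$
has a homological degree, shown as a superscript, $A$ has degree 0, and the usual
sign rule applies. Algebroids are concentrated in degree 0 unless we say
otherwise. Morphisms of algebroids over $A$ are the identity on $A$. The
enveloping vertex algebra of $\CV$ is denoted by $\CU_{\rm alg}\CV$.

The span $\Omega_\CV$ of the elements $a\,db$ is a quotient of the module
$\Omega(A)$ of K\"ahler differentials, and $\CV_1/\Omega_\CV$ is a Lie algebroid.
The latter acts on the former through $\pi$, by Lie derivative and contraction.
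This makes
\[
\Gr\CV=A\oplus(\CV_1/\Omega_\CV)\oplus\Omega_\CV
\]
a Courant algebroid, and $\CV$ is called a \emph{quantization} of it. We call
$\CV$ \emph{exact} if $\pi$ induces an isomorphism $\CV_1/\Omega_\CV\to\Der(A)$.
Put
\[
\bOm(A)=\Omega(A)/\text{torsion},\qquad\bVp(A)=A\oplus\Der(A)\oplus\bOm(A).
\]

\paragraph{2.2. The radical.}
Let $\Rad\CV=\{v\in\CV_1:\langle v,\CV_1\rangle=0\}$.

\paragraph{Lemma 2.2.1.}
{\it $(a)$ In a vertex or Courant algebroid, graded or not, $\Rad\CV$ is an ideal
contained in $\Ker\pi$. Thus $\CV/\Rad\CV$ is an algebroid over $A$ with zero
radical.

$(b)$ A vertex algebroid is a quantization of $\bVp(A)$ if and only if it is
exact and has zero radical.}

\begin{proof}
$(a)$ Let $v\in\Rad\CV$. Then $v(a)=\langle v,da\rangle=0$. Hence $av\in\Rad\CV$
by \eqref{pair}, $[u,v]\in\Rad\CV$ by \eqref{der}, and $[v,u]\in\Rad\CV$ by
\eqref{skew}.

$(b)$ A quantization of $\bVp(A)$ is an exact $\CV$ with $\Omega_\CV=\bOm(A)$. In
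any exact $\CV$ we have $\Rad\CV\subset\Omega_\CV$ and
$\langle a\,db,v\rangle=a\,v(b)$. The torsion of the finitely generated module
$\Omega(A)$ is the common kernel of its linear functionals, that is, of the
contractions with derivations. So $\Omega(A)\to\bOm(A)$ factors through
$\Omega_\CV$, and $\Rad\CV$ is the kernel of $\Omega_\CV\to\bOm(A)$.
\end{proof}

\paragraph{2.3. The push-out.}
Let $\fg\subset\Der(A)$ be a Lie subalgebra and $\kappa$ any invariant symmetric
form on it. They define a vertex algebroid $\CV(\fg)_\kappa=\BC\oplus\fg$ over
$\BC$. A \emph{lift of $\fg$ to $\CV$ at level $\kappa$} is a morphism
$\CV(\fg)_\kappa\to\CV$ whose composition with $\pi$ is the inclusion of $\fg$.
This is what \cite{M} calls a quantization of the map
$\Vp(\fg)\to\Vp(A)$.

By \cite[Sections~1.8--1.11]{GMS}, for all $A$, $\fg$ and $\kappa$ there is a
vertex algebroid
\[
\CP_\kappa=A\oplus(A\otimes\fg)\oplus\Omega(A)
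\]
in which $d$ is the de Rham differential, $\xi\mapsto1\otimes\xi$ is a lift at
level $\kappa$, and $a(1\otimes\xi)=a\otimes\xi$. Every lift of $\fg$ to $\CV$ at
level $\kappa$ extends to a morphism
\begin{equation}\label{univ}
\CP_\kappa\to\CV,\qquad a\otimes\xi\mapsto a\xi,\quad a\,db\mapsto a\,db.
\end{equation}
Indeed, \eqref{assoc}--\eqref{skew} express all products of the elements $a\xi$
and $a\,db$ in terms of $\kappa$ and the action of $\fg$ on $A$.

\section{The graded Courant algebroid of an algebra}

\paragraph{3.1. The definition.}
Choose a quasi-free differential graded resolution $R\to A$ with finitely many
generators in each degree. Then $\Vp(A)^\bullet$ is the homology of the
differential graded Courant algebroid $R\oplus\Der(R)\oplus\Omega(R)$.

The complexes $\Omega(R)$ and $\Der(R)$ are quasi-isomorphic to the cotangent
complex $\Omega(R)\otimes_RA$ and to its dual. So the degree 0 part of
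$\Vp(A)^\bullet$ is $\Vp(A)$. The cotangent complex consists of finite free
modules, and over the fraction field of $A$ it has homology only in degree 0
\cite{Q}. So \emph{the components of nonzero degree are torsion $A$-modules}.

The torsion of $\Omega(A)$ is an ideal of $\Vp(A)^\bullet$. It pairs to zero with
everything and is preserved by Lie derivatives, while elements of nonzero degree
have zero anchor and so commute with $\Omega(A)$ by \eqref{der}. Denote the
quotient by $\bVp(A)^\bullet$. Its degree 0 part is $\bVp(A)$, and its other
components are those of $\Vp(A)^\bullet$.

\paragraph{3.2. Reduction to degree 0.}
The next lemma is the counterpart of the one in \cite[Section~5.2.1]{M}.

\paragraph{Lemma 3.2.1.}
{\it Taking the degree $0$ part is a bijection from isomorphism classes of
quantizations of $\bVp(A)^\bullet$ to those of $\bVp(A)$.}

\begin{proof}
Let $\CT=\bVp(A)^\bullet_1/\bOm(A)$. It is a graded Lie algebroid with
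$\CT^0=\Der(A)$. For a vertex or Courant algebroid $\CV$ over $A$, put
\[
\CV^\CT=A\oplus\{(v,t)\in\CV_1\times\CT:\ \pi(v)=\pi(t)\}.
\]
Define the bracket and the multiplication by $A$ componentwise, and take $d$ and
the pairing from the first factor. The axioms hold componentwise, since with
$d=0$ those with values in weight 1 are the axioms of a Lie algebroid. If $\CV$
is exact, then $\CV^\CT$ has degree 0 part $\CV$, and
$\Gr(\CV^\CT)=(\Gr\CV)^\CT$.

Now let $\CW$ be $\bVp(A)^\bullet$ or any quantization of it, so that
$\CW_1/\Omega_\CW\cong\CT$. An element $u$ of nonzero degree has zero anchor and
is killed by some $a\neq0$. By \eqref{pair}, $a\langle u,v\rangle=0$ for all $v$,
so $u\in\Rad\CW$. Since $\CW^0$ has zero radical,
$\Rad\CW=\bigoplus_{n\neq0}\CW^n$. The projections onto $\CW/\Rad\CW=\CW^0$ and
onto $\CT$ therefore give a morphism $\CW\to(\CW^0)^\CT$, which is bijective in
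each degree.

For a quantization $\CW$, this shows that $\CW^0$ determines $\CW$. For
$\CW=\bVp(A)^\bullet$, it shows that $\CV^\CT$ quantizes $\CW$ whenever $\CV$
quantizes $\CW^0$.
\end{proof}

\paragraph{3.3. The Virasoro element.}
The classical Virasoro element is the identity tensor of 1-forms and vector
fields. In local coordinates $z_j$ on the smooth locus it is
$\sum_jT(z_j)_{(-1)}\partial/\partial z_j$. At a singular point $\Omega(A)$ is not
projective and has no identity tensor, so the comparison with a quantum element
is made on the smooth locus, as it is in \cite[Sections~3.7.7 and~5.2.3]{M}.

Let $\CU\CL(\Vir)_c$ be the Virasoro vertex algebra, with
$L_{(3)}L=c/2$. A morphism $\CU\CL(\Vir)_c\to\CU_{\rm alg}\CV$ \emph{quantizes the
Virasoro element} if, after localization to coordinate charts covering the
smooth locus,
\begin{equation}\label{symbol}
L\equiv\sum_jT(z_j)_{(-1)}\frac{\partial}{\partial z_j}\pmod F.
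\end{equation}
Here $F$ is the vertex subalgebra generated by the functions. Modulo $F$ the
choice of lifts of the fields $\partial/\partial z_j$ does not matter.

\section{Quantization over a Veronese ring}

\paragraph{4.1. Set-up.}
Let $N\geq2$ and let $A=A_N=\BC[y_1,y_2]^{\BZ_N}$ be the algebra generated by
$x_i=y_1^{N-i}y_2^i$, $0\leq i\leq N$. The Lie algebra $\fg=gl_2$ acts by
$E_{ij}=y_i\partial/\partial y_j$:
\begin{equation}\label{action}
E_{11}x_i=(N-i)x_i,\quad E_{22}x_i=ix_i,\quad E_{12}x_i=ix_{i-1},\quad
E_{21}x_i=(N-i)x_{i+1}.
\end{equation}
Let $I=E_{11}+E_{22}$ be the Euler field, and let $\sigma$ be the involution
$y_1\leftrightarrow y_2$. The invariant symmetric forms on $\fg$ are
\[
\kappa(\xi,\eta)=\alpha\tr(\xi\eta)+\beta\tr(\xi)\tr(\eta).
\]
In \cite{M}, $\CV(\fg)_\kappa$ is written $\CV(gl_2)_{k_1,k_2}$, where
$k_1=\alpha$ and $k_2=\frac12\kappa(I,I)=\alpha+2\beta$. Let $\kappa_N$ be the form
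with $\alpha=-N-2$ and $\beta=N+1$, so that $(k_1,k_2)=(-N-2,N)$.

\paragraph{Theorem 4.1.1 (\cite[Theorem~5.1.1]{M}, corrected).}
{\it
\begin{enumerate}\itemsep=0pt
\item[$(a)$] Up to isomorphism, $\bVp(A_N)^\bullet$ has exactly one quantization
$\CV(A_N)^\bullet$. Its degree $0$ part is
$\CV(A_N)^0=\CP_{\kappa_N}/\Rad\CP_{\kappa_N}$.
\item[$(b)$] The action of $gl_2$ and the Virasoro element are quantized by
morphisms
\[
\CV(gl_2)_{-N-2,N}\to\CV(A_N)^0,\qquad
\CU\CL(\Vir)_4\to\CU_{\rm alg}\CV(A_N)^0.
\]
There is no lift of $gl_2$ at any other level. The image of $L$ is a conformal
vector.
\end{enumerate}}

\paragraph{4.2. Proof.}
By Lemmas~3.2.1 and~2.2.1, part $(a)$ says that $\CP_{\kappa_N}/\Rad\CP_{\kappa_N}$
is exact and that it is the only exact vertex algebroid over $A$ with zero
radical.

\paragraph{4.2.1. The relations and their pairings.}
A derivation of $A$ lifts along the \'etale cover
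$\BC^2\setminus0\to{\rm Spec}(A)\setminus0$ and then extends over the origin. So
$\Der(A)$ consists of the polynomial vector fields whose coefficients involve
only degrees $\equiv1\bmod N$. The centralizer of $I$ in it is $\fg$. Since
$N\geq2$, the coefficients lie in $Ay_1+Ay_2$, so $A\otimes\fg\to\Der(A)$ is onto.
Its kernel is generated by
\begin{equation}\label{rel}
r_i=x_iE_{22}-x_{i+1}E_{12}\quad\text{and}\quad\sigma(r_i),\qquad0\leq i<N.
\end{equation}
To see this, treat the coefficients of $\partial/\partial y_1$ and
$\partial/\partial y_2$ separately. If $ay_2=by_1$ with $a,b\in A$, then $a=py_1$
and $b=py_2$, and $p$ is an $A$-linear combination of the monomials
$y_1^{N-1-i}y_2^i$.

Formula \eqref{rel} defines elements $r_i\in\Ker\pi$ in any vertex algebroid with
a lift of $\fg$ at level $\kappa$. By \eqref{pair}, for $\eta\in\fg$,
\[
\langle r_i,\eta\rangle=\kappa(E_{22},\eta)x_i-\kappa(E_{12},\eta)x_{i+1}
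-E_{22}(\eta(x_i))+E_{12}(\eta(x_{i+1})).
\]
Substituting \eqref{action}, we get
\begin{equation}\label{table}
\begin{alignedat}{2}
\langle r_i,E_{12}\rangle&=2i\,x_{i-1}&&=2E_{12}(x_i),\\
\langle r_i,E_{21}\rangle&=(N-2i-2-\alpha)x_{i+1}&&=2E_{21}(x_i)-(\alpha+N+2)x_{i+1},\\
\langle r_i,E_{11}\rangle&=(N-2i-1+\beta)x_i&&=2E_{11}(x_i)+(\beta-N-1)x_i,\\
\langle r_i,E_{22}\rangle&=(2i+1+\alpha+\beta)x_i&&=2E_{22}(x_i)+(\alpha+\beta+1)x_i.
\end{alignedat}
\end{equation}
Thus, for each $i$, \emph{the element $r_i-2dx_i$ is orthogonal to $\fg$ if and
only if $\kappa=\kappa_N$}.

\paragraph{4.2.2. Existence.}
Let $\CP=\CP_{\kappa_N}$. By \eqref{pair} and \eqref{skew}, an element of $\Ker\pi$
orthogonal to $\fg$ is orthogonal to every $a\xi$ and every $a\,db$. So
$r_i-2dx_i\in\Rad\CP$. As $\sigma$ preserves $\kappa_N$, also
$\sigma(r_i)-2dx_{N-i}\in\Rad\CP$. The radical is stable under multiplication by
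$A$, and the elements \eqref{rel} generate $\Ker\pi$ modulo $\Omega(A)$. Hence
$\Ker\pi=\Omega(A)+\Rad\CP$. Therefore $\CP/\Rad\CP$ is exact. It has zero radical
and comes with a lift of $\fg$ at level $\kappa_N$.

\paragraph{4.2.3. Uniqueness.}
Let $\CV$ be exact. Choose $\hat I\in\CV_1$ with $\pi(\hat I)=I$ and put
$D=\hat I_{(0)}$. By \eqref{der} and the Leibniz identity, $D$ is a derivation of
all the operations, so $\Ker D$ is a subalgebroid. Its weight 0 part is $\BC$.
For homogeneous $a,b\in A$,
\[
D(a\,db)=(\deg a+\deg b)\,a\,db,
\]
and $db=0$ if $\deg b=0$. So $D$ is invertible on $\Omega_\CV=\Ker\pi$. It follows
that $\pi$ maps $\Ker D\cap\CV_1$ bijectively onto the centralizer of $I$, which
is $\fg$. Thus $\Ker D$ is a lift of $\fg$ at some level.

Take any lift, at level $\kappa$. Then $r_i$ lies in $\Omega_\CV$ and, by
\eqref{der}, has the same weight as $x_i$ under $E_{11},E_{22}$. That weight space
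of $\Omega_\CV$ is $\BC\,dx_i$, so $r_i=\lambda_i\,dx_i$. The first line of
\eqref{table} gives $\lambda_1=2$, and the next two then give $\kappa=\kappa_N$.
Pairing with $I$ now shows that
\begin{equation}\label{qrel}
x_iE_{22}-x_{i+1}E_{12}=2dx_i,\qquad0\leq i<N.
\end{equation}

The morphism $\CP\to\CV$ of \eqref{univ} is onto, because $\fg$ generates
$\Der(A)$, and it preserves the pairing. So the preimage of $\Rad\CV$ is
$\Rad\CP$. If $\Rad\CV=0$, then $\CV\cong\CP/\Rad\CP$. This proves $(a)$ and the
assertions of $(b)$ about $gl_2$.

\paragraph{4.2.4. The conformal vector.}
We work in $\CU_{\rm alg}\CV(A_N)^0$ and write $uv=u_{(-1)}v$, $uvw=u(vw)$. Put
$h=E_{11}-E_{22}$. The Sugawara construction for $sl_2$ and for the Heisenberg
algebra \cite[Section~2.5]{FBZ} says the following. If $k_1\neq-2$, $k_2\neq0$
and $\mu\in\BC$, then
\[
L=\frac{E_{12}E_{21}+E_{21}E_{12}+\frac12hh}{2(k_1+2)}+\frac{II}{4k_2}+\mu T(I)
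\]
is a $\fg$-invariant conformal vector of $\CU_{\rm alg}\CV(gl_2)_{k_1,k_2}$, with
central charge $3k_1/(k_1+2)+1-24k_2\mu^2$. Take $(k_1,k_2)=(-N-2,N)$ and
$\mu=-1/(2N)$. The central charge is then 4, which gives the morphism in $(b)$.
Since $E_{12}E_{21}=E_{21}E_{12}+T(h)$,
\begin{equation}\label{L}
NL=E_{11}E_{22}-E_{21}E_{12}-T(E_{11}).
\end{equation}

For $\xi,\eta\in\fg$ and $a\in A$, the normal ordering formula gives
$(\xi\eta)_{(1)}a=\eta(\xi(a))$ and
$(\xi\eta)_{(0)}a=\xi_{(-1)}\eta(a)+\eta_{(-1)}\xi(a)$. Also
$\xi_{(-1)}a=a\xi+T(\xi(a))$. With \eqref{qrel} this yields
\[
L_{(1)}x_0=-x_0+x_0=0,\qquad L_{(0)}x_0=x_0E_{22}-x_1E_{12}-T(x_0)=T(x_0).
\]
By $\fg$-invariance the same holds for every $x_i$. The $x_i$ and $\fg$ generate
the vertex algebra, so $L_{(0)}=T$ and $L_{(1)}$ is the conformal weight. Thus $L$
is a conformal vector.

It remains to check \eqref{symbol}. The commutator and normal ordering formulas
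give, modulo $F$,
\begin{gather*}
\xi_{(-1)}(a\eta)=a\xi\eta+T(\xi(a))\eta,\qquad\xi_{(-1)}T(a)\equiv T(a)\xi,\\
(a\xi)_{(-1)}\eta\equiv a\xi\eta+T(a)[\xi,\eta]-\eta(a)T(\xi).
\end{gather*}
By Section~4.2.2 we have $x_0E_{22}-x_1E_{12}=2T(x_0)$ and
$x_1E_{11}-x_0E_{21}=2T(x_1)$. Multiply the first relation by $E_{11}$ on the left
and the second by $E_{12}$ on the right:
\begin{align*}
x_0E_{11}E_{22}-x_1E_{11}E_{12}&\equiv T(x_0)(2E_{11}-NE_{22})+(N-1)T(x_1)E_{12},\\
x_1E_{11}E_{12}-x_0E_{21}E_{12}-x_0T(E_{11})&\equiv T(x_0)(E_{22}-E_{11})+T(x_1)E_{12}.
\end{align*}
Add these and use \eqref{L}:
\[
x_0L\equiv T(x_0)\,\frac{E_{11}-(N-1)E_{22}}N+T(x_1)E_{12}.
\]
On the chart $x_0\neq0$ the functions $x_0,x_1$ are coordinates. By
\eqref{action}, the two vector fields on the right are $x_0\partial/\partial x_0$
and $x_0\partial/\partial x_1$. So we have obtained \eqref{symbol} with
$x_{0(-1)}$ applied to both sides.

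On this chart $x_{0(-1)}$ has an inverse that preserves $F$. Indeed,
${\rm Id}=\sum_{n\in\BZ}x_{0(-1-n)}(x_0^{-1})_{(-1+n)}$, and the sum over $n\neq0$
is locally nilpotent, because all the factors commute and each term has one that
lowers the weight. This proves \eqref{symbol} where $x_0\neq0$. Since
$\sigma(L)=L$, it also holds where $x_N\neq0$, and the two charts cover the smooth
locus. Theorem~4.1.1 is proved.\qed

\paragraph{4.3. The corrections are forced.}
The first statement below uses only \eqref{assoc} and \eqref{action}.

\paragraph{Proposition 4.3.1.}
{\it If $N\geq3$, then $\Vp(A_N)$, with the full module of K\"ahler differentials,
has no quantization. Hence neither has $\Vp(A_N)^\bullet$.}

\begin{proof}
Suppose that $\CV$ is exact and $\Omega_\CV=\Omega(A)$. Choose $u,v\in\CV_1$ with
anchors $E_{22}$ and $E_{12}$. Then $\omega_1=x_1u-x_2v$ and $\omega_2=x_2u-x_3v$
lie in $\Omega(A)$. Since $x_1x_3=x_2^2$, formula \eqref{assoc} gives
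\[
x_2\omega_1-x_1\omega_2=x_1(x_3v)-x_2(x_2v)=x_0\,dx_3+3x_2\,dx_1-4x_1\,dx_2.
\]
So $x_0\,dx_3\in x_1\Omega(A)+x_2\Omega(A)$. The relations among the $x_i$ have no
constant or linear terms, so there is a homomorphism
$A\to B=\BC[s,t]/(s,t)^2$ with $x_0\mapsto s$, $x_3\mapsto t$ and all other
$x_i\mapsto0$. It gives $s\,dt=0$ in $\Omega(B)$. This is false, because
$\Omega(B)$ is the quotient of $B\,ds\oplus B\,dt$ by the linear span of $s\,ds$,
$t\,dt$ and $s\,dt+t\,ds$.
\end{proof}

In fact all of the torsion must vanish, so the uniqueness in Theorem~4.1.1 holds
in degree 0 without prescribing the module of 1-forms.

\paragraph{Proposition 4.3.2.}
{\it For $N\geq2$, every exact vertex algebroid $\CV$ over $A_N$ has
$\Omega_\CV=\bOm(A_N)$ and is therefore isomorphic to $\CV(A_N)^0$.}

\begin{proof}
Relations \eqref{qrel} were derived from exactness alone. Fix a monomial
$m=y_1^py_2^q\neq1$ in $A$. The indices $i$ such that $x_i$ divides $m$ form an
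interval $J$. The forms $w_i=(m/x_i)\,dx_i$, $i\in J$, span the weight $(p,q)$
subspace of $\Omega_\CV$. For $i,i+1\in J$, multiply \eqref{qrel} by $m/x_i$ and
use \eqref{assoc} together with $x_i\,d(m/x_i)=dm-w_i$. The result is
\[
w_i+(q-i)(w_{i+1}-w_i)=mE_{22}-(my_2/y_1)E_{12}-dm.
\]
The right-hand side does not depend on $i$. If also $i+2\in J$, subtraction gives
$(q-i-1)(w_{i+2}-2w_{i+1}+w_i)=0$, and $q\geq i+2$. So the weight space is spanned
by at most two of the $w_i$. Their images $m\,d\log x_i$ in $\bOm(A)$ are linearly
independent. Hence $\Omega_\CV\to\bOm(A)$ is injective.
\end{proof}

\paragraph{4.3.3. The central charge, and the case $N=1$.}
Varying $\mu$ in Section~4.2.4 gives morphisms from $\CU\CL(\Vir)_c$ for every
$c$, including $c=2$. But \eqref{symbol} forces $c=4$. On a chart, a weight 2
vector satisfying \eqref{symbol} is $L+w$, where $w$ is a sum of terms
$aT(b)T(b')$ and $aT^2(b)$. From $[L_{(3)},a_{(n)}]=-(n+3)a_{(n+2)}$ we get
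$L_{(3)}w=0$. Hence $(L+w)_{(3)}(L+w)=L_{(3)}L=2$, that is, $c=4$. This agrees
with the value $2n$ given for $\BC^n$ in \cite[Section~3.7.7]{M}.

The assumption $N\geq2$, which is tacit in \cite{M}, is needed for $(b)$. For
$N=1$ the cone is the plane, whose only quantization is the standard one
\cite{GMS}. The fields of $gl_2$ vanish at the origin, so adding 1-forms to their
lifts does not change the values of the pairings there. The levels are therefore
always those of the standard lift, $(-1,-1)$.

\paragraph{4.4. Veronese rings in more variables.}
Let $A_{nN}=\BC[y_1,\dots,y_n]^{\BZ_N}$. The same method gives
\cite[Theorem~5.3.1]{M}, with or without torsion.

\paragraph{Theorem 4.4.1.}
{\it If $n\geq3$ and $N\geq2$, there is no exact vertex algebroid over $A_{nN}$.}

\begin{proof}
Suppose there is one. The first paragraph of Section~4.2.3 provides a lift of
$gl_n$ at some level $\kappa$. The element
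$r=(y_1y_3^{N-1})E_{23}-(y_2y_3^{N-1})E_{13}$ has zero anchor and the weight of
$m=y_1y_2y_3^{N-2}$. So $r=\lambda\,dm$, and
$\langle r,E_{11}\rangle=\langle r,E_{22}\rangle=\lambda m$. On the other hand,
diagonal matrices are $\kappa$-orthogonal to $E_{13}$ and $E_{23}$. So
\eqref{pair} gives $\langle r,E_{11}\rangle=-(N-1)m$ and
$\langle r,E_{22}\rangle=(N-1)m$, a contradiction.
\end{proof}

\end{document}
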